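# An exact test for existence and uniqueness of recursive utilities without expected utility or boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a necessary and sufficient condition for existence and uniqueness of homothetic recursive utilities with general certainty equivalents. The condition compares discounting with long-run growth as evaluated by the agent's own certainty equivalent. It applies at every elasticity of substitution, on unbounded state spaces, and to Bellman equations. The certainty equivalent need not be concave, smooth or law invariant. When the condition holds, value iteration converges geometrically and solutions of truncated models converge to the true solution. We give applications to long-run risks with non-expected utility, ambiguity aversion with general Bayesian learning, and portfolio choice.

## 1 Introduction

Epstein and Zin (1989) define the value $V_t$ of a consumption plan by
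$$V_t=\left[(1-\beta)C_t^{1-\rho}+\beta\,\mathcal R_t(V_{t+1})^{1-\rho}\right]^{\frac1{1-\rho}},\tag{1}$$
where $\beta\in(0,1)$, $1/\rho$ is the intertemporal elasticity of substitution (IES), and $\mathcal R_t$ is a monotone, homogeneous certainty equivalent. Much of macro-finance uses the choice of $\mathcal R_t$ to model ambiguity aversion (Ju and Miao, 2012), disappointment aversion (Gul, 1991; Routledge and Zin, 2010) or probability weighting. These preferences are typically combined with a non-unit IES and with unbounded state variables or beliefs. In this paper we determine when such a model has a solution, and show that the solution is then unique.

Exact conditions have so far relied on the Kreps–Porteus certainty equivalent, for which (1) can be written in terms of a positive linear operator. Its principal eigenvalue governs existence (Hansen and Scheinkman, 2012) and, on compact state spaces, yields a necessary and sufficient condition (Borovička and Stachurski, 2020; Stachurski, Wilms and Zhang, 2024).

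Other certainty equivalents have no such operator. Christensen (2022) treats smooth ambiguity on unbounded state spaces at unit IES. Pohl, Schmedders and Wilms (2024) derive separate conditions for existence and non-existence by comparison arguments. Montrucchio and Stanca (2026) allow general certainty equivalents. Their general theorems bound one-period risk-adjusted growth uniformly over states and concern solutions with $V_t/C_t$ bounded. At non-unit IES they use concavity for uniqueness.

Our main result, Theorem 3.1, is that a single number $\Lambda$ decides the matter. In the leading cases
$$\Lambda=\beta e^{(1-\rho)\chi},$$
where $\chi$ is the long-run growth rate of the iterated certainty equivalent of consumption. If $\Lambda<1$, there is exactly one solution in a natural class of unbounded functions, and it is globally attracting. If $\Lambda\ge1$, there is none. We make one assumption on preferences, which limits the entropy of risk-adjusted probabilities. We make a separate one on the environment, which requires thin tails and mean reversion. We do not assume stationarity, irreducibility or any topology on the state space.

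The key step is to show that the entropy bound lets *differences* of continuation values inherit the drift of the state, however nonlinear the certainty equivalent. Several tools are borrowed:

- Weighted sup-norms go back to Boyd (1990), and our choice of weight follows Hairer and Mattingly (2011).
- Shen, Obermayer and Stannat (2015) use such weights with non-convex risk maps in average-cost control, under Doeblin conditions that we do not need.
- Our drift condition is of the multiplicative type used by Kontoyiannis and Meyn (2005).
- The minimum of iterates in the proof of Proposition 3.2 comes from nonlinear Perron–Frobenius theory (Gaubert and Gunawardena, 2004).

Section 2 shows why both assumptions are needed, and Section 3 presents the general results. Three applications follow.

Section 4 studies long-run risks. In Gaussian models the test has a closed form for every admissible certainty equivalent, and when it fails there is no solution of any kind.

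Section 5 studies learning and ambiguity. We show that our assumption on the environment is inherited by every Bayesian filter, so no steady state or finite-dimensional sufficient statistic is required.

Section 6 studies saving and portfolio choice with predictable returns. Proofs are in Appendix A.

## 2 Non-existence and non-uniqueness with general certainty equivalents

We work in logarithms. Let $\sigma=1-\rho$ and $R(Y)=\log\mathcal R(e^Y)$, and set
$$F(\ell,s)=\sigma^{-1}\log\left((1-\beta)e^{\sigma\ell}+\beta e^{\sigma s}\right),$$
with $F(\ell,s)=(1-\beta)\ell+\beta s$ if $\sigma=0$. The Kreps–Porteus case is $K_\gamma(Y)=(1-\gamma)^{-1}\log E e^{(1-\gamma)Y}$, with $K_1=E$. Given a state $x$, next state $X'$ and log consumption growth $g$, the function $v=\log(V/C)$ solves
$$v(x)=F\big(0,R(g+v(X'))\big).$$

### 2.1 Non-existence

Monotonicity and homogeneity are not enough for a growth test. Let log consumption $x$ be i.i.d. $N(0,1)$, so $g=X'-x$. Take $\sigma>0$, $c>0$ and
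$$R(Y)=EY+c\,1\{Y\text{ is essentially unbounded above}\}.$$
The iterated certainty equivalent of $\log(C_n/C_0)$ is $c-x$ for every $n\geq1$, so long-run growth is zero.

Any solution $v$ is bounded below, so $z:=R(X'+v(X'))=c+Ev(X')$. Since $v(x)>z-x+\sigma^{-1}\log\beta$, taking expectations gives $\beta e^{\sigma c}<1$. Hence there is no solution when $c$ is large.

### 2.2 Non-uniqueness

Some restriction on the class of solutions is also needed. Let consumption be constant, $\sigma=0$, $R=K_\gamma$ with $\gamma\neq1$, and $X'=\varrho x+\varepsilon$ with $0<|\varrho|<1$ and $\varepsilon\sim N(0,1)$. Then $v=0$ is a solution. A Gaussian integral gives a second one:
$$(1-\gamma)v(x)=\frac{1-\beta\varrho^2}{2}\,x^2-\frac{\beta\log(\beta\varrho^2)}{2(1-\beta)}.$$
Our results give uniqueness among functions of order $|x|^p$ for every $p<2$, which is therefore the best possible range.

## 3 General results

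### 3.1 Setting

The state $x$ lies in a measurable space $\mathcal X$, and the agent chooses an action $a$ from a set $\mathcal A$. In an endowment economy $\mathcal A$ is a singleton. Each pair $(x,a)$ determines:

- a probability space, with expectation $E_{x,a}$ and certainty equivalent $R_{x,a}$;
- a random next state $X'$;
- the random log growth $g$ of a scale variable, such as consumption or wealth;
- the log ratio $\ell(x,a)$ of consumption to scale.

For any real $\sigma$, define
$$S_av(x)=R_{x,a}(g+v(X')),\qquad Sv=\sup_aS_av,\qquad Tv(x)=\sup_aF\big(\ell(x,a),S_av(x)\big).$$
The log ratio of utility to scale solves $v=Tv$. We maintain that $Sv$ and $Tv$ are measurable for $v$ in the class introduced below.

### 3.2 Regular certainty equivalents

Write $\langle Y\rangle_t=t^{-1}\log Ee^{tY}$. Let $\mathcal E$ be the set of $Y$ with $\langle|Y|\rangle_t<\infty$ for all $t>0$. This is the largest Orlicz heart used by Christensen (2022). For $k\ge1$, call $R:\mathcal E\to\mathbb R$ *$k$-regular* if $R(0)=0$ and
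$$R(Y)-R(Z)\le\langle Y-Z\rangle_t+\frac kt\big(1+\langle|Y|\rangle_k+\langle|Z|\rangle_k\big)\qquad\text{for all }Y,Z\in\mathcal E,\ t>0.\tag{2}$$
Letting $t\to\infty$ shows that $R$ is monotone and that $R(Y+c)=R(Y)+c$.

To interpret (2), recall the Donsker–Varadhan inequality $E[mY]\le\langle Y\rangle_t+t^{-1}E[m\log m]$ for probability densities $m$. It shows that (2) holds whenever
$$R(Y)-R(Z)=E[m(Y-Z)]\quad\text{for a density $m$ with}\quad E[m\log m]\le k\big(1+\langle|Y|\rangle_k+\langle|Z|\rangle_k\big).\tag{3}$$
Thus risk-adjusted probabilities may be far from the true ones, provided their entropy grows at most linearly with the size of the gambles.

**Assumption 1.** There is $k$ such that every $R_{x,a}$ is $k$-regular.

**Proposition 3.1.** *The following are regular, with constants depending only on the constants in their description.*

1. *The root $r=R(Y)$ of $E\phi(Y-r)=0$, where $\phi$ is locally absolutely continuous, $\phi(0)=0$, and $e^{-\kappa(1+|y|)}\le\phi'(y)\le e^{\kappa(1+|y|)}$ a.e. for some $\kappa\geq1$.*
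2. *Any concave $R$ with $R(0)=0$ and $R(Y)\ge-\langle-Y\rangle_k-k$.*
3. *A functional that is $k$-regular under a prior whose density has $L^q$ norm at most $c$, where $q>1$.*
4. *A $k$-regular functional on $(0,1)$, with Lebesgue measure, applied to the quantile function of $Y$.*
5. *Suprema, infima and convex combinations of $k$-regular functionals.*
6. *The composition of a $k$-regular functional with a measurable, conditionally $k$-regular functional given a sub-$\sigma$-field.*

Part 1 covers $K_\gamma$, with $\phi=u$ for $u(y)=(e^{(1-\gamma)y}-1)/(1-\gamma)$. It also covers generalized disappointment aversion, with $\phi=u-\theta(u(\log\delta)-u)_+$, $\theta\geq0$ and $\delta\in(0,1]$. Part 2 covers entropy-constrained robust preferences. Parts 3–5 cover rank dependence, multiple priors and $\alpha$-maxmin preferences. Part 6 covers smooth ambiguity. Quantiles are not regular.

### 3.3 Thin-tailed environments

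Let $\mathcal B$ be a vector space of measurable functions on $\mathcal X$. We require that it contain the constants and every measurable $v$ with $|v|\le h$ for some $h\in\mathcal B$. The leading example is
$$\mathcal B_U=\{v:\sup|v|/U<\infty\}$$
for a weight $U\ge1$.

**Assumption 2.** The following hold uniformly in $(x,a)$.

(a) For each $t>0$ there is $h\in\mathcal B$ with $|\ell(x,a)|+\log E_{x,a}e^{t|g|}\le h(x)$.

(b) There is $\alpha\in(0,1)$ such that every $h\in\mathcal B$ has a majorant $w\in\mathcal B$ satisfying, for some constant $b$,
$$\log E_{x,a}e^{w(X')}\le\alpha w(x)+b.$$

This assumption does not involve preferences. It restricts dynamics and not only the stationary distribution, so the unit-IES theorems of Christensen (2022) are not special cases of ours. It also excludes the rare-disaster and lognormal-volatility models that he uses as counterexamples.

### 3.4 An exact test

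The function $S^n0$ is the maximal iterated certainty equivalent of log growth over $n$ periods. Define
$$\Lambda=\inf\left\{\theta>0:\ \text{there is }h\in\mathcal B\text{ with }\beta^ne^{\sigma S^n0}\le\theta^ne^{h}\text{ for all }n\right\}.$$
At unit IES, $\Lambda=\beta$.

**Theorem 3.1.** *Let Assumptions 1 and 2 hold. Then $T$ maps $\mathcal B$ into itself and has at most one fixed point in $\mathcal B$. Moreover, the following are equivalent:*

*(i) $\Lambda<1$;*

*(ii) $T$ has a fixed point $v^*\in\mathcal B$;*

*(iii) there are $v_0,h\in\mathcal B$ with $|T^nv_0|\le h$ for all $n$.*

*In that case, for every $v_0\in\mathcal B$ there are $q\in(0,1)$ and $h\in\mathcal B$ with $|T^nv_0-v^*|\le q^nh$ for all $n$.*

The next result bounds $\Lambda$ using a single application of $S$ to a trial function.

**Proposition 3.2.** *Let Assumptions 1 and 2 hold. Then:*

*(i) for $u,v\in\mathcal B$ there is $h\in\mathcal B$ with $|S^nu-S^nv|\le h$ for all $n$;*

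*(ii) we have*
$$\sup_{f\in\mathcal B}\inf_x\beta e^{\sigma(Sf-f)(x)}\le\Lambda=\inf_{f\in\mathcal B}\sup_x\beta e^{\sigma(Sf-f)(x)}.$$

In particular, if $S\iota=\iota+\chi$ for some $\iota\in\mathcal B$ and some constant $\chi$, then $\Lambda=\beta e^{\sigma\chi}$.

**Remark 3.1.** Different choices of $\mathcal B$ cannot select different solutions. If two classes satisfy Assumption 2, so does their sum, because the maximum of two non-negative functions satisfying the inequality in (b) satisfies it too. Uniqueness then applies in the sum.

**Remark 3.2.** If a stationary policy has utility $v\in\mathcal B$, then $v\le Tv$, so $v\le T^nv\to v^*$. A measurable policy attaining the supremum in $Tv^*$ has utility $v^*$, by uniqueness for the model in which that policy is imposed.

### 3.5 Convergence of truncations

Let $\mathcal B=\mathcal B_U$ and fix $x_0\in\mathcal X$. Put $\pi_j(x)=x$ if $U(x)\le j$ and $\pi_j(x)=x_0$ otherwise. Replacing $X'$ by $\pi_j(X')$ gives the truncated operator $T_jv=T(v\circ\pi_j)$.

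**Proposition 3.3.** *Let Assumptions 1 and 2 hold and let $\Lambda<1$. Then for all large $j$ the operator $T_j$ has a unique fixed point $v_j\in\mathcal B_U$, and $v_j\to v^*$ uniformly on each set $\{U\le r\}$.*

## 4 Application 1: Long-run risks without expected utility

### 4.1 Setting

Let $\mathcal X=\mathbb R^d$ and
$$X'=Ax+D\varepsilon,\qquad\varepsilon\sim N(0,I),$$
where $A$ has spectral radius less than one. Let $\ell$ be constant. Let $g(x,a,\varepsilon)$ be Lipschitz in $(x,\varepsilon)$ uniformly in $a$, with $\sup_a|g(0,a,0)|<\infty$. Finally, let $R$ be any fixed regular certainty equivalent on functions of $\varepsilon$.

To discuss solutions outside $\mathcal B$, call a measurable $v:\mathbb R^d\to\mathbb R$ an *unrestricted solution* if $v=Tv$ for some monotone extension of $R$ beyond $\mathcal E$.

### 4.2 Existing results

For $R=K_\gamma$ and $\rho<1<\gamma$, Christensen (2022) establishes existence in the linear model under the eigenvalue condition of Hansen and Scheinkman (2012). For other $R$ at non-unit IES we know of no exact condition. One-period expected growth is unbounded in both directions here, so the uniform bounds of Montrucchio and Stanca (2026) do not hold.

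### 4.3 New results

**Theorem 4.1.** *The limit $\chi=\lim_nS^n0(x)/n$ exists and does not depend on $x$. For each $p\in[1,2)$, Assumption 2 holds with $U=1+|x|^p$, and $\Lambda=\beta e^{\sigma\chi}$. Moreover:*

*(i) If $\Lambda<1$, there is a Lipschitz solution $v^*$, which is unique in $\mathcal B_U$ for every $p<2$.*

*(ii) If $\Lambda\ge1$, then $\sigma T^nv_0(x)\to+\infty$ for every $x$ and every $v_0\in\mathcal B_U$, and there is no unrestricted solution.*

*(iii) Suppose that $\sigma>0$, that $(A,D)$ is controllable, and that $R$ and its extension satisfy $R\le K_\gamma$ for some $\gamma>1$. Then every unrestricted solution equals $v^*$.*

Part (iii) covers disappointment aversion and ambiguity aversion in the usual range, where both the IES and risk aversion exceed one. There the recursion has exactly one measurable solution if $\Lambda<1$, and none otherwise.

**Example 1: Linear growth.** Let $g=\mu+\lambda_0'x+\lambda_1'\varepsilon$ and $\iota(x)=\lambda_0'(I-A)^{-1}x$. Substitution gives
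$$S\iota=\iota+\mu+R(s'\varepsilon),\qquad s=\lambda_1+D'(I-A')^{-1}\lambda_0.$$
The test is therefore
$$\beta\exp\left\{(1-\rho)\big(\mu+R(s'\varepsilon)\big)\right\}<1.\tag{4}$$
So for every regular certainty equivalent, the model has a solution if and only if the random-walk economy with the same drift and permanent shock does.

For $K_\gamma$ we have $R(s'\varepsilon)=(1-\gamma)s's/2$, and (4) is the Hansen–Scheinkman condition. Under rank dependence with logarithmic utility and weighting function $\omega$, we have $R(s'\varepsilon)=\sqrt{s's}\int_0^1\Phi^{-1}d\omega$, where $\Phi$ is the standard normal distribution function. The boundary is then linear in long-run volatility. $\square$

**Example 2: Stochastic volatility.** Theorem 3.1 also covers the model of Bansal and Yaron (2004), with variance $s$ reflected at zero:
$$g=\mu+x+\sqrt s\,\varepsilon_1,\qquad x'=\rho_xx+\varphi_x\sqrt s\,\varepsilon_2,\qquad s'=|\bar s+\rho_s(s-\bar s)+\varphi_s\varepsilon_3|.$$
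Here $|\rho_x|<1$, $0\le\rho_s<1$ and the shocks are independent $N(0,1)$. Take $U=1+|x|+s$, for which Assumption 2(a) is immediate. For $w=L(1+|x|)+Ms$,
$$\log Ee^{w(X')}\le L|\rho_x||x|+\left(\tfrac12L^2\varphi_x^2+M\rho_s\right)s+\text{const}.$$
Fix $\alpha\in(|\rho_x|\vee\rho_s,1)$. Assumption 2(b) follows on taking $L$ large and $M=L+L^2\varphi_x^2/(2(\alpha-\rho_s))$. $\square$

## 5 Application 2: Learning and ambiguity

### 5.1 Setting

A hidden state $\xi$ takes values in a standard Borel space. Given $\xi$, a signal $\varphi'$ and the next hidden state $\xi'$ are drawn from an arbitrary joint kernel. Consumption growth is $g=g(\varphi')$ and $\ell=0$. The state is the posterior $\Pi$ for $\xi$, and the next state $\Pi'$ is the conditional law of $\xi'$ given $\varphi'$.

The certainty equivalent of Ju and Miao (2012), with risk aversion $\gamma$ and ambiguity aversion $\eta$, is
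$$R_\Pi(Y)=K_\eta\big(K_\gamma(Y\mid\xi)\big),\qquad\xi\sim\Pi.$$
It satisfies Assumption 1 by parts 1 and 6 of Proposition 3.1.

### 5.2 Existing results

Christensen (2022) obtains existence and uniqueness at unit IES, when beliefs have a finite-dimensional sufficient statistic and learning is in a steady state. Pohl, Schmedders and Wilms (2024) give sufficient conditions for existence and for non-existence. Montrucchio and Stanca (2026) prove uniqueness for the two-regime calibration of Ju and Miao.

### 5.3 New results

Suppose the model in which $\xi$ is *observed* satisfies Assumption 2 in a class $\mathcal B_U$. Put $\hat U_j(\Pi)=\log\int e^{jU}d\Pi$. Let $\mathcal X$ be the set of beliefs for which every $\hat U_j$ is finite. Let $\mathcal B$ consist of the measurable $v$ with $|v|\le\hat U_j$ for some $j$.

**Theorem 5.1.** *The learning model satisfies Assumption 2 in $\mathcal B$. Hence it has a solution in $\mathcal B$ if and only if $\Lambda<1$, and that solution is unique and globally attracting. This is always the case at unit IES.*

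*Suppose in addition that $\gamma\le\eta$ and that, for $\theta\in\{\gamma,\eta\}$, the observed model with certainty equivalent $K_\theta$ has a solution $\iota_\theta\in\mathcal B_U$ of $S\iota_\theta=\iota_\theta+\chi_\theta$. Then $\Lambda$ lies between $\beta e^{\sigma\chi_\gamma}$ and $\beta e^{\sigma\chi_\eta}$.*

The first statement covers finitely many regimes with Gaussian growth, for which $U=1$. It also covers Example 2 of Section 4 with both growth and volatility hidden, so that beliefs are infinite-dimensional. The second shows that without ambiguity aversion the quality of information has no effect on $\Lambda$. The next example gives the exact effect when $\eta\neq\gamma$.

**Example: Kalman filtering from any Gaussian prior.** Let
$$\varphi'=H\xi+u,\qquad\xi'=A\xi+u^\xi,\qquad g=\mu+\lambda'\varphi'.$$
The shocks are independent and Gaussian with mean zero, $u$ has covariance $\Sigma_u>0$, and $A$ is stable. Beliefs at date $t$ are $N(m,\Sigma_t)$, with
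$$m'=Am+G_te,\qquad e=\varphi'-Hm,\qquad G_t=A\Sigma_tH'(H\Sigma_tH'+\Sigma_u)^{-1}.$$
From any initial covariance, $\Sigma_t\to\bar\Sigma$ (Anderson and Moore, 1979, Chapter 4). With state $(m,t)$, Assumption 2 holds for $U=1+|m|$, as in the proof of Theorem 4.1.

Let $\iota(m)=\lambda'H(I-A)^{-1}m$ and $s_t=\lambda+G_t'(I-A')^{-1}H'\lambda$. Since $e=H(\xi-m)+u$, we obtain $S\iota=\iota+\chi_t$, where
$$\chi_t=\mu+\tfrac12s_t'\left[(1-\gamma)\Sigma_u+(1-\eta)H\Sigma_tH'\right]s_t.$$
Hence $S^n\iota=\iota+\chi_t+\dots+\chi_{t+n-1}$. Write $\bar s$ and $\bar G$ for the limits of $s_t$ and $G_t$. By Proposition 3.2(i), a solution exists in $\mathcal B_U$, and is then unique, if and only if
$$\beta\exp\left\{(1-\rho)\left(\mu+\tfrac12\bar s'\left[(1-\gamma)\Sigma_u+(1-\eta)H\bar\Sigma H'\right]\bar s\right)\right\}<1.$$
In the steady state Theorem 4.1 applies. If $\rho<1<\gamma\le\eta$ and $(A,\bar G)$ is controllable, uniqueness then holds among all measurable functions. $\square$

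## 6 Application 3: Saving and portfolio choice

### 6.1 Setting

The state and the certainty equivalent are as in Section 4. Log returns $r_1,\dots,r_J$ are affine in $(x,\varepsilon)$. The agent consumes a share $c\in(0,1)$ of wealth and invests the rest in a portfolio $a$ from the unit simplex. With $g=\log\sum_ia_ie^{r_i}$, the log ratio of utility to wealth solves
$$v(x)=\sup_{c,a}F\big(\log c,\ \log(1-c)+S_av(x)\big).\tag{5}$$

### 6.2 Existing results

Ren and Stachurski (2021) and Jaśkiewicz and Nowak (2026) give sufficient conditions for Bellman equations with power or entropic certainty equivalents, mainly under bounded rewards. Bayraktar and Lawless (2026) solve a continuous-time Epstein–Zin problem with a scalar state. We know of no exact condition that allows an unbounded state and non-expected utility.

### 6.3 New results

Let $\psi=1/\rho$. Let $\chi=\lim_nS^n0/n$ be the maximal risk-adjusted growth rate of fully reinvested wealth.

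**Theorem 6.1.** *Equation (5) has an unrestricted solution if and only if $\beta e^{(1-\rho)\chi}<1$. In that case it has a Lipschitz solution $v^*$, which is unique among functions of order $|x|^p$ for every $p<2$. The supremum in (5) is attained by a measurable portfolio rule and the consumption share $(1-\beta)^\psi e^{(1-\psi)v^*}$.*

## Appendix A: Proofs

We use throughout that $\langle Y\rangle_t$ increases in $t$, and Hölder's inequality in the form
$$\Big\langle\sum_{i=1}^nY_i\Big\rangle_t\le\sum_{i=1}^n\langle Y_i\rangle_{nt}.$$
Moments are computed at a given $(x,a)$, and $w'$ denotes $w(X')$. Put $\bar\alpha=(1+\alpha)/2$.

### A.1 Ancillary results

**Lemma A.1.** *Let $R$ be $k$-regular. Then $\sigma R(\cdot/\sigma)$ is $k(1\vee|\sigma|^{-1})$-regular for every $\sigma\ne0$, and*
$$-\langle-Y\rangle_k-3\le R(Y)\le\langle Y\rangle_k+3.$$

*Proof.* For the first claim, apply (2) to $Y/\sigma$ and $Z/\sigma$ with $|\sigma|t$ in place of $t$, exchanging the two variables if $\sigma<0$.

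Next let $Z=(Y-\langle Y\rangle_k)_+$, so that $Ee^{kZ}\le2$. Applying (2) to $Z$ and $0$ with $t=k$ gives $R(Z)\le1+2\langle Z\rangle_k\le3$. Hence $R(Y)\le\langle Y\rangle_k+3$. The lower bound follows by applying this to $-R(-\,\cdot)$. $\square$

Assumptions 1 and 2 are in force for the rest of this subsection. They imply that $g+v(X')\in\mathcal E$ for $v\in\mathcal B$.

**Lemma A.2.** *For each $h\in\mathcal B$ there are $w\in\mathcal B$ and $b\ge0$, with $w\ge1+|h|$, such that the following hold. For all $(x,a)$, $M\ge0$, $\delta>0$, $c\in\mathbb R$ and $|u|,|v|\le w+M$:*
$$\langle|g|+w'\rangle_{2k}\le\bar\alpha w+b,\tag{6}$$
$$|S_au|\le\bar\alpha w+b+M,\tag{7}$$
$$u-v\le\delta w+c\quad\Longrightarrow\quad S_au-S_av\le\delta(\bar\alpha w+b+M)+c.\tag{8}$$

*Proof.* Let $K=4k/(1-\alpha)$, so that $K\ge4k$ and $2k/K=\bar\alpha-\alpha$. Choose $h_g\in\mathcal B$ with $\langle|g|\rangle_{4k}\le h_g$. Apply Assumption 2(b) to $K(1+|h|+h_g/(\bar\alpha-\alpha))$ and call the majorant $Kw$. Then $\langle w'\rangle_K\le\alpha w+b_0$ for some $b_0\ge0$, and
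$$\langle|g|+w'\rangle_{2k}\le h_g+\langle w'\rangle_{4k}\le\bar\alpha w+b_0.$$
With $b=2b_0+3$ this gives (6), and Lemma A.1 gives (7).

For (8), apply (2) to $g+u(X')$ and $g+v(X')$ with $t=K/\delta$:
$$\begin{aligned}S_au-S_av&\le c+\delta\langle w'\rangle_K+\frac{\delta k}{K}\big(1+2(\bar\alpha w+b_0+M)\big)\\&\le c+\delta(\alpha w+b_0)+\delta\big((\bar\alpha-\alpha)w+b_0+M+1\big).\qquad\square\end{aligned}$$

Inequalities (7) and (8) pass to $\sup_aS_a$ and to $\inf_aS_a$. The next lemma therefore holds for either.

**Lemma A.3.** *If $w,b$ are as in Lemma A.2 and $|u|,|v|\le w$, then*
$$|S^nu-S^nv|\le2\bar\alpha^nw+2b(1-\bar\alpha)^{-2}.$$

*Proof.* By (7), $|S^nu|,|S^nv|\le w+nb$. Suppose $S^nu-S^nv\le2\bar\alpha^nw+c_n$, which holds for $n=0$ with $c_0=0$. Then (8), with $M=nb$, gives the same bound at $n+1$ with $c_{n+1}=c_n+2b(n+1)\bar\alpha^n$. Sum the series and exchange $u$ and $v$. $\square$

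The next lemma raises a trial function above any prescribed element of $\mathcal B$ at negligible cost. It replaces the addition of supersolutions used in linear problems.

**Lemma A.4.** *For $f_0,h\in\mathcal B$ and $\epsilon>0$, there is $f\in\mathcal B$ with $f-h$ bounded below and*
$$S_af-f\le S_af_0-f_0+\epsilon\quad\text{for all }a.$$

*Proof.* Take $w\ge2|f_0|$ and $b$ from Lemma A.2. Fix $\delta\in(0,1/2]$ with $\delta b\le\epsilon/2$, and let $f_1=f_0+\delta w$. Then $|f_1|\le w$, and (8) gives
$$S_af_1-f_1\le S_af_0-f_0+\epsilon/2-\delta(1-\bar\alpha)w.\tag{9}$$

Let $t\ge2k$. By Assumption 2(b) there are $w_t\in\mathcal B$ and $b_t\ge0$ with $w_t\ge|h|+|f_1|$ and $\langle w_t'\rangle_t\le\alpha w_t+b_t$. Put
$$c=\frac{b_t}{1-\alpha},\qquad z=(w_t-c)_+,\qquad f=f_1+z.$$
Then $f\ge h-c$. Also $Ee^{tz'}\le1+e^{t\alpha(w_t-c)}\le2e^{t\alpha z}$, so $\langle z'\rangle_t\le\alpha z+1/t$.

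By (6), $\langle|g+f_1'|\rangle_k\le w+b$ and $\langle|g+f'|\rangle_k\le w+b+\alpha z+1/t$. Hence (2) yields
$$S_af-S_af_1\le\Big(1+\frac kt\Big)\Big(\alpha z+\frac1t\Big)+\frac kt(1+2w+2b).$$
The function $w$ and the constants $b,\delta$ do not depend on $t$. For large $t$ the right side is therefore at most $z+\delta(1-\bar\alpha)w+\epsilon/2$. Combining this with (9) proves the lemma. $\square$

**Lemma A.5.** *For each $h\in\mathcal B$ there are $\bar w\in\mathcal B$, with $\bar w\ge1+|h|$, and $q<1$ such that*
$$\sup\frac{|Tu-Tv|}{\bar w}\le q\sup\frac{|u-v|}{\bar w}\qquad\text{whenever }|u|,|v|\le|h|.$$

*Proof.* Take $w$ and $b$ from Lemma A.2, with $w\geq1+|h|$ and $w\ge|\ell(\cdot,a)|$ for all $a$. Let $\bar w=w+L$, with $L>0$ chosen below, and let $\delta=\sup|u-v|/\bar w$. We may assume $\delta>0$.

By (8), $S_au-S_av\le\delta(\bar\alpha w+b+L)$. By (7), both $S_au$ and $S_av$ lie in $[-w-b,w+b]$. On this interval,
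$$0<\partial_sF(\ell,s)\le\theta(w):=\Big(1+\frac{1-\beta}{\beta}e^{-|\sigma|(2w+b)}\Big)^{-1}<1.$$
Therefore $Tu-Tv\le\delta\,\theta(w)(\bar\alpha w+b+L)$, and the same bound holds for $Tv-Tu$.

Let $r=1+2b/(1-\bar\alpha)$ and choose $L$ with $\theta(r)(1+b/L)<1$. Consider the ratio $\theta(w)(\bar\alpha w+b+L)/(w+L)$. Where $w\le r$, it is at most $\theta(r)(1+b/L)$. Where $w>r$, it is at most $1-(1-\bar\alpha)r/(2(r+L))$. Let $q$ be the larger of these two bounds. $\square$

### A.2 Proofs for Section 3

**Proof of Proposition 3.1.**

*Part 1.* The map $r\mapsto E\phi(Y-r)$ is continuous, strictly decreasing and changes sign, so the root is well defined. With $c=-\phi(-1)>0$, we have $\phi(y)\le-c+Ce^{\kappa y}$ for all $y$, where $c$ and $C$ are controlled by $\kappa$. Hence $R(Y)\le\langle Y\rangle_\kappa+C'$. By symmetry, $|R(Y)|\le\langle|Y|\rangle_\kappa+C'$.

Let $\Delta$ be the difference quotient of $\phi$ between $Y-R(Y)$ and $Z-R(Z)$, with $\Delta=1$ where these coincide. Subtracting the two defining equations gives $R(Y)-R(Z)=E[m(Y-Z)]$ with $m=\Delta/E\Delta$. Moreover,
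$$|\log\Delta|\le J:=\kappa\big(1+|Y|+|Z|+|R(Y)|+|R(Z)|\big).$$
By Jensen's inequality,
$$E[m\log m]\le\log Em^2\le2\log Ee^{2J}\le C''\big(1+\langle|Y|\rangle_{4\kappa}+\langle|Z|\rangle_{4\kappa}\big).$$
This is (3).

*Part 2.* Let $P=(Y-Z)/\delta$. Concavity gives $R(Y)-R(Z)\le\delta(R(Z)-R(Z-P))$. It also gives $R(Z)\le-R(-Z)\le\langle Z\rangle_k+k$. By hypothesis, $-R(Z-P)\le\langle P\rangle_{2k}+\langle|Z|\rangle_{2k}+k$. Taking $\delta=2k/t$ yields (2) with constant $4k^2$.

*Part 3.* Let $q'$ be conjugate to $q$. By Hölder's inequality, $\langle Y\rangle_t$ under the new prior is at most $\langle Y\rangle_{q't}+t^{-1}\log c$. Substitute this in (2) and replace $t$ by $t/q'$.

*Part 4.* Passing to quantile functions preserves marginal laws. It does not increase $E\,c(Y-Z)$ for convex $c$ (Cambanis, Simons and Stout, 1976). So it does not increase the right side of (2).

*Part 5.* Inequality (2) is preserved by these operations, and Lemma A.1 ensures finiteness.

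*Part 6.* Let $\bar Y,\bar Z$ be the inner certainty equivalents. By Lemma A.1 they lie in $\mathcal E$, with $\langle|\bar Y|\rangle_k\le\langle|Y|\rangle_k+3$ and likewise for $\bar Z$. Apply (2) conditionally with parameter $3t$. Hölder's inequality with three factors and iterated expectations then give
$$\langle\bar Y-\bar Z\rangle_t\le\langle Y-Z\rangle_{3t}+\frac k{3t}\big(1+\langle|Y|\rangle_k+\langle|Z|\rangle_k\big).$$
Inserting this in (2) for the outer functional shows that the composition is $22k$-regular. $\square$

**A change of variables.** For $\sigma\ne0$, put $z=\sigma v$ and
$$N_az=\log\beta+\sigma S_a(z/\sigma),\qquad Nz=\log\beta+\sigma S(z/\sigma),\qquad\tilde Tz=\sigma T(z/\sigma).$$
The operator $N_a$ corresponds to growth $\log\beta+\sigma g$ and certainty equivalent $\sigma R_{x,a}(\cdot/\sigma)$. By Lemma A.1, Lemmas A.2–A.4 apply to it.

We have $N=\sup_aN_a$ if $\sigma>0$ and $N=\inf_aN_a$ if $\sigma<0$. Both $N$ and $\tilde T$ are monotone, and $N^n0=n\log\beta+\sigma S^n0$. Choose $h_0\in\mathcal B$ with $|\log(1-\beta)+\sigma\ell|\le h_0$. Then
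$$e^{-h_0}+e^{Nz}\le e^{\tilde Tz}\le e^{h_0}+e^{Nz}.\tag{10}$$

**Proof of Proposition 3.2.** Part (i) follows from Lemma A.3. Part (ii) is trivial for $\sigma=0$, so let $\sigma\ne0$.

If $Nf\le f+c$, then $N^nf\le f+nc$, and (i) gives $\Lambda\le e^c$. Likewise, $Nf\ge f+c$ gives $\Lambda\ge e^c$.

Conversely, suppose $e^c>\Lambda$. There are $c'<c$ and $h\in\mathcal B$ with $N^n0\le nc'+h$ for all $n$. Take $w\ge2|h|$ from Lemma A.2, applied to $N_a$. By Lemma A.3, for some large $n$,
$$N^nw\le nc'+w/2+2\bar\alpha^nw+C\le w+nc.$$
Put $f=\min_{0\le j<n}(N^jw-jc)\in\mathcal B$. By monotonicity,
$$Nf\le c+\min_{1\le j\le n}(N^jw-jc)\le c+f.\qquad\square$$

**Proof of Theorem 3.1.** Inequality (7) and Assumption 2(a) show that $T$ maps $\mathcal B$ into itself.

*Step 1: uniqueness, and (ii) $\Leftrightarrow$ (iii).* Lemma A.5, applied with $h$ dominating two fixed points, shows that they coincide. Clearly (ii) implies (iii).

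If $|T^nv_0|\le h$ for all $n$, then Lemma A.5 gives $|T^{n+1}v_0-T^nv_0|\le2q^n\bar w$. The iterates thus converge geometrically in the weighted norm to some $v^*$ with $|v^*|\le h$. By Lemma A.5 again, $Tv^*=v^*$.

*Step 2: (i) implies the bound in (iii) for every $v_0$.* Together with Step 1, this also proves the last assertion of the theorem.

If $\sigma=0$, take $w$ from Lemma A.2 dominating $|v_0|$ and $|\ell|$. By (7), the set $\{v:|v|\le w+\beta b/(1-\beta)\}$ is invariant under $T$.

If $\sigma\ne0$, Proposition 3.2 gives $f_0\in\mathcal B$ and $\epsilon>0$ with $Nf_0\le f_0-2\epsilon$. Let $z_0=\sigma v_0$. By Lemma A.4 there is $f\in\mathcal B$ with $Nf\le f-\epsilon$ and $f-(h_0\vee z_0)$ bounded below. After adding a constant to $f$, we have
$$f\ge z_0\qquad\text{and}\qquad e^{h_0}\le(1-e^{-\epsilon})e^f.$$
Now (10) gives $\tilde Tf\le f$. Hence $-h_0\le\tilde T^nz_0\le f$ for all $n\ge1$.

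*Step 3: (ii) implies (i).* This is trivial for $\sigma=0$. Otherwise let $z=\sigma v^*$, and take $w\ge2|z|+h_0$ and $b$ from Lemma A.2, applied to $N_a$. By (10),
$$Nz\le z+\log(1-e^{-h_0-z})\le z-e^{-w}.$$
For $\delta\in(0,1/2]$ put $f=z+\delta w$. Then $|f|\le w$, and (8) gives
$$Nf-f\le-e^{-w}+\delta\big(b-(1-\bar\alpha)w\big).$$
Let $r=(b+1)/(1-\bar\alpha)$. Where $w\ge r$, the right side is at most $-\delta$. Where $w<r$, the same is true provided $\delta(b+1)\le e^{-r}$. Proposition 3.2 now gives $\Lambda\le e^{-\delta}<1$. $\square$

**Proof of Proposition 3.3.** For $w\ge0$ we have $w\circ\pi_j\le w+w(x_0)$. So the truncated models satisfy Assumption 2, and Lemmas A.2 and A.5, with functions and constants independent of $j$.

The iterates $T_j^n0$ are bounded by one element of $\mathcal B_U$ for all $n$ and all large $j$. For $\sigma=0$ this follows as in Step 2 above. For $\sigma\ne0$, take $f$ from Step 2 with $z_0=U$. If $j\ge f(x_0)$, then $f\circ\pi_j\le f$, so $\tilde T_jf\le f$ and $-h_0\le\tilde T_j^n0\le f$.

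By Step 1, $v_j$ exists and is unique, and $|v_j-T_j^n0|\le Cq^nU$ with $C$ and $q<1$ independent of $j$. It remains to show that, for fixed $n$, $T_j^n0\to T^n0$ uniformly on sublevel sets of $U$.

Suppose $u_j\to u$ in this sense, with $|u_j|,|u|\le CU$. On $\{U(x)\le r\}\times\mathcal A$, each exponential moment of $U(X')$ is uniformly bounded. Hence $\langle|u_j\circ\pi_j-u|(X')\rangle_t\to0$ uniformly there, for every $t$. Letting $j\to\infty$ and then $t\to\infty$ in (2) gives $T_ju_j\to Tu$ uniformly on $\{U\le r\}$. Induction on $n$ completes the proof. $\square$

### A.3 Proofs for Section 4

**Proof of Theorem 4.1.** By (2), $R$ is continuous on the separable space $\mathcal E$. The functions $g(\cdot,a,\cdot)$ are equi-Lipschitz, so suprema over $a$ reduce to countable ones. Thus $Sv$ and $Tv$ are measurable.

Choose a norm with $|Ax|\le\alpha|x|$ for some $\alpha\in(0,1)$. By convexity,
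$$|X'|^p\le\alpha|x|^p+(1-\alpha)^{1-p}|D\varepsilon|^p.$$
Since $p<2$, every positive multiple of $U$ satisfies the inequality in Assumption 2(b). Assumption 2(a) follows from the Lipschitz property of $g$.

Let $L_g$ be the Lipschitz constant of $g$ in $x$, and let $L=L_g/(1-\alpha)$. Because $R$ is monotone and commutes with constants, and $0<\partial_sF<1$, both $S$ and $T$ preserve the class of $L$-Lipschitz functions.

Put $s_n=S^n0(0)$, so that $|S^n0-s_n|\le L|x|$. Then $s_{n+m}-s_n$ lies between $S^m(-L|\cdot|)(0)$ and $S^m(L|\cdot|)(0)$. Proposition 3.2(i) gives $|s_{n+m}-s_n-s_m|\le C$. By Fekete's lemma, $|s_n-n\chi|\le C$ for some $\chi$. Thus $|S^n0-n\chi|\le C+L|x|$, and $\Lambda=\beta e^{\sigma\chi}$.

*Part (i).* Apply Theorem 3.1, noting that $v^*=\lim_nT^n0$ is $L$-Lipschitz.

*Part (ii).* Here $\sigma\ne0$. Let $\underline z=\sigma\ell+\log(1-\beta)$. Since $\tilde Tz\ge\underline z$ for every $z$, the functions $z_n=\tilde T^n\underline z$ increase with $n$. They are also equi-Lipschitz. If $z_n(0)$ were bounded, condition (iii) of Theorem 3.1 would hold, contradicting $\Lambda\ge1$. So $z_n\to\infty$ everywhere.

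By monotonicity, $\sigma T^{n+1}v_0\ge z_n$. Likewise, an unrestricted solution would satisfy $\sigma v\ge z_n$ for all $n$, which is impossible.

*Part (iii).* Let $v$ be an unrestricted solution. It is bounded below because $\sigma>0$. Choose $C$ so that $C(1+|x|+|\varepsilon|)\ge|\ell|+\sup_a|g|$, and let $\Gamma_n$ be the sum of this bound over the first $n$ periods. Using $F(\ell,s)\le\ell\vee s$, the bound $R\le K_\gamma$ and iterated expectations,
$$v_+(x)\le K_\gamma\big(\Gamma_n+v_+(X_n)\big)\qquad\text{for all }n\ge1.\tag{11}$$

Choose a bounded set $O$ of positive Lebesgue measure on which $v$ is bounded. By controllability, $X_d$ is non-degenerate Gaussian, so $P_x(X_d\in O)\ge e^{-C(1+|x|^2)}$. By the Cauchy–Schwarz inequality,
$$E\big[e^{(1-\gamma)\Gamma_d}1_O(X_d)\big]\ge\frac{P_x(X_d\in O)^2}{Ee^{(\gamma-1)\Gamma_d}}\ge e^{-C'(1+|x|^2)}.$$
Since $\gamma>1$, inequality (11) with $n=d$ gives $v_+\le C(1+|x|^2)$.

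Substituting this in (11) and using $K_\gamma\le E$ gives
$$v_+(x)\le C\big(n+|x|+\alpha^{2n}|x|^2\big)\qquad\text{for all }n\ge1.$$
Take $n=\lceil\log(2+|x|)/\log(1/\alpha)\rceil$. Then $v$ has at most linear growth, so Theorem 3.1 gives $v=v^*$. $\square$

### A.4 Proofs for Sections 5 and 6

**Proof of Theorem 5.1.** By Jensen's inequality, $\hat U_i+\hat U_j\le\hat U_{i+j}$. Also $\hat U_j\ge j$. So $\mathcal B$ is a class of the kind required in Section 3.3.

Assumption 2(a) follows from $E_\Pi e^{t|g|}\le\int e^{C_tU}d\Pi$. For (b), let $w\in\mathcal B_U$ be a majorant of $jU$ satisfying the drift inequality in the observed model. Then $\hat w(\Pi)=\log\int e^wd\Pi$ belongs to $\mathcal B$ and dominates $\hat U_j$. By iterated expectations and Jensen's inequality,
$$E_\Pi e^{\hat w(\Pi')}=E_\Pi e^{w(\xi')}\le e^b\int e^{\alpha w}d\Pi\le e^{b+\alpha\hat w(\Pi)}.$$
This verifies (b), and also shows that $\Pi'\in\mathcal X$ almost surely. Theorem 3.1 therefore applies.

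For the last claim, let $f_\theta(\Pi)=K_\theta(\iota_\theta(\xi))$ with $\xi\sim\Pi$, so that $f_\theta\in\mathcal B$. As $g$ is observed, iterated expectations give
$$K_\theta\big(g+f_\theta(\Pi')\big)=K_\theta\big(g+\iota_\theta(\xi')\big)=f_\theta(\Pi)+\chi_\theta.$$
Since $K_\eta\le R_\Pi\le K_\gamma$, we have $Sf_\gamma\le f_\gamma+\chi_\gamma$ and $Sf_\eta\ge f_\eta+\chi_\eta$. Now apply Proposition 3.2(ii). $\square$

**Proof of Theorem 6.1.** For $\psi\ne1$, elementary calculus gives
$$\max_cF\big(\log c,\log(1-c)+s\big)=\frac1{\psi-1}\log\left((1-\beta)^\psi+\beta^\psi e^{(\psi-1)s}\right).$$
If $y$ denotes this value, the maximizer is $c=(1-\beta)^\psi e^{(1-\psi)y}$. For $\psi=1$, the maximum is $\beta s$ plus a constant, attained at $c=1-\beta$.

Thus (5) has the form $v=Tv$, with $\beta^\psi$ and $\psi-1$ in place of $\beta$ and $\sigma$, and with $\ell$ constant. The function $g$ is Lipschitz in $(x,\varepsilon)$ uniformly over the simplex. Theorem 4.1 therefore applies, with
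$$\Lambda=\beta^\psi e^{(\psi-1)\chi}=\big(\beta e^{(1-\rho)\chi}\big)^\psi.$$
Finally, $S_av^*(x)$ is continuous in $(x,a)$, by (2) and dominated convergence. The measurable maximum theorem supplies a portfolio rule attaining the supremum. $\square$
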